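\documentclass[twoside]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newcommand{\prob}{\mathbb P}
\newcommand{\ex}{\mathbb E\,}
\newcommand{\var}{\operatorname{Var}}
\newcommand{\CM}{\mathcal M}
\newcommand{\eps}{\varepsilon}

\newtheorem{lemma}{Lemma}
\newtheorem{thm}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\title{On the number of colours in the greedy colouring\\ of a random graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We find the limit distribution of the number of colours $K_n$ used by the
greedy algorithm on the random graph $G(n,p)$, for arbitrary $p=p(n)$.
The law of $K_n$ is log-concave, and its mean is determined up to a bounded
error. It is asymptotically normal if and only if
$\min\{np^2/\log^3n,\ n^2(1-p)\}\to\infty$, and it is concentrated on two
consecutive values if and only if this minimum tends to $0$.
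\end{abstract}
\noindent
{\large Keywords:} random graph, greedy colouring, absorption time, local limit theorem.
\vskip0.3cm
\noindent
{\large 2020 Mathematics Subject Classification:} 05C80, 05C15, 60F05, 60J10

\section{Introduction}

The \emph{greedy}, or \emph{first-fit}, algorithm colours the vertices
$1,\dots,n$ of a graph in turn, giving each vertex the least positive integer
not yet given to any of its neighbours. We run it on the random graph $G(n,p)$,
in which every pair of vertices is joined independently with probability
$0<p<1$, and write
\[
q=1-p,\qquad b=1/q .
\]
Let $K_n$ be the number of colours used. Grimmett and McDiarmid \cite{GM}
proved in 1975 that $K_n\sim n/\log_bn$ in probability when $p$ is fixed.
Refinements, and results for sparser graphs, can be found in
\cite{BE,McD,SU} and \cite[Chapter 11]{Bol}. The fluctuations are much less
understood. As far as we know, the order of the variance and the limit law of
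$K_n$ have remained open even for $p=1/2$.

In this paper we settle both questions for all $p=p(n)$. The answer is governed by
\begin{equation}\label{eq:D}
D_n=\min\left\{\frac{np^2}{\log^3n},\ n^2q\right\}.
\end{equation}
If $D_n\to\infty$ then $K_n$ obeys a central and a local limit theorem, and if
$D_n\to0$ it is concentrated on two consecutive integers. In the two critical
windows that remain, the limit is a rounded normal law and a Poisson law
(Theorem~\ref{thm:main}). The variance in the normal case is given by
Lemma~\ref{lem:sigma}; for fixed $p$ it has order $n/\log^3n$. We also show
that the law of $K_n$ is always log-concave (Theorem~\ref{thm:logconc}), and we
find $\ex K_n$ up to an absolute constant whenever $np\ge1$
(Theorem~\ref{thm:mgf}).

Two special ranges have been treated before. For $p=c/n$, Pittel and Weishaar
\cite{PW} showed that $K_n$ is about $\log_2\log n$ and is concentrated on two
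values. Our result extends the two-point concentration to
$p=o(n^{-1/2}\log^{3/2}n)$ and shows that it fails beyond this point. For
$q=c/n$ the algorithm amounts to a greedy matching of the complementary graph,
and asymptotic normality is essentially contained in the work of Dyer, Frieze
and Pittel \cite{DFP}.

The same questions are much studied for the chromatic number. It is
concentrated on two values when $p\le n^{-1/2-\delta}$ \cite{AK}; see
\cite{HR,SW} for bounds and conjectures on its fluctuations at larger $p$.
Our results concern the greedy algorithm only.

We view $K_n$ as the absorption time of a decreasing Markov chain $\CM_n$ which
counts the uncoloured vertices. When the jumps of such a chain converge in law,
it can be compared with a random walk \cite{vCY,GY}. As in \cite{GY}, we stop
the chain at an intermediate level and bound the passage time from both sides.
Here, however, the jumps do not converge, and near $p=n^{-1/2}$ about $\sqrt n$
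steps must be counted with a total error $o(1)$. We therefore use a pair of
exponential super- and submartingales in place of random walks. Total
positivity of the transition matrix then joins the two parts of the path.

Constants in $O(\cdot)$ are absolute unless we say otherwise. In particular
they do not depend on $p$.

\section{Markov chain of uncoloured vertices}\label{sec:chain}

Let $S_m$ be the number of vertices among $1,\dots,m$ that receive colour $1$.
Then $S_0=0$, and given $S_m=s$ the next vertex receives colour $1$ with
probability $q^s$. The process $(S_m)$ is known as Morris's approximate counter
\cite{Morris,Fla}. The probabilities $\pi_m(s)=\prob[S_m=s]$ satisfy
\begin{equation}\label{eq:rec}
\pi_{m+1}(s)=(1-q^s)\pi_m(s)+q^{s-1}\pi_m(s-1).
\end{equation}
We write
\[
\mu_m=\ex S_m,\qquad v_m=\var S_m,\qquad
\Delta_m=\mu_{m+1}-\mu_m=\ex q^{S_m}.
\]

The first colour class can be found by inspecting only pairs with an endpoint
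in that class. Hence the other vertices span a fresh random graph, which is
coloured greedily with $2,3,\dots$ So if $M_k$ is the number of vertices with
colour greater than $k$, then $\CM_n=(M_k)_{k\ge0}$ is a Markov chain with
$M_0=n$ and transition probabilities
\[
Q(m,j)=\pi_m(m-j).
\]
For $m\ge1$ these are positive exactly when $0\le j<m$. The variable $K_n$ is
the time at which the chain reaches $0$. We put $K_0=0$. Note that
$K_m\le K_{m+1}$, since a new vertex does not change the earlier colours.

The first lemma is proved by an interlacing argument of the kind used by Harper
\cite{Harper} for Stirling numbers.

\begin{lemma}\label{lem:bern}
For $m\ge1$ the variable $S_m-1$ is distributed as a sum of $m-1$ independent
Bernoulli variables. Moreover,
\[
v_m\le\min\{\mu_m,\,m-\mu_m\},\qquad |v_{m+1}-v_m|\le\Delta_m .
\]
\end{lemma}

\begin{proof}
The polynomial $R_m(x)=\ex(-x)^{S_m-1}$ has degree $m-1$, is positive at $0$,
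and has sign $(-1)^{m-1}$ at $+\infty$. By \eqref{eq:rec},
\[
R_{m+1}(x)=R_m(x)-q(1+x)R_m(qx).
\]
Suppose that $R_m$ has zeros $0<r_1<\dots<r_{m-1}$ with $r_{i+1}>br_i$; this is
vacuous for $m=1$. Put $r_0=0$ and $r_m=\infty$. For $1\le i<m$ we have
$r_{i-1}<qr_i<r_i<br_i<r_{i+1}$, so both $R_{m+1}(r_i)=-q(1+r_i)R_m(qr_i)$ and
$R_{m+1}(br_i)=R_m(br_i)$ have sign $(-1)^i$. Hence $R_{m+1}$ has a zero
$r_i'\in{]br_{i-1},r_i[}$ for each $i=1,\dots,m$. Since $r'_{i+1}>br_i>br_i'$,
the induction continues.

It follows that $S_m-1$ is distributed as a sum of independent Bernoulli
variables with parameters $\theta_i=1/(1+r_i)$, which gives the bound on $v_m$.
In passing from $m$ to $m+1$ each of $\theta_1,\dots,\theta_m$ increases (here
$\theta_m=0$), and the total increase is $\Delta_m$. The last claim follows
because $\theta(1-\theta)$ is $1$-Lipschitz on $[0,1]$.
\end{proof}

\begin{lemma}\label{lem:tp}
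For $1\le m<m'$ and $0\le j<j'$,
\[
Q(m,j')\,Q(m',j)\le Q(m,j)\,Q(m',j').
\]
\end{lemma}

\begin{proof}
Put $y_m(s)=\pi_m(s)\,q^{-s(s-1)/2}\prod_{i=1}^s(1-q^i)$. Then \eqref{eq:rec}
becomes
\[
y_{m+1}(s)=(1-q^s)\bigl(y_m(s)+y_m(s-1)\bigr).
\]
Convolution with $(1,1)$ and multiplication by the concave sequence $1-q^s$
preserve log-concavity, so every $y_m$ is log-concave. In terms of $\pi_m$ this
reads
\[
(1-q^s)\pi_m(s)^2\ge b\,(1-q^{s+1})\pi_m(s-1)\pi_m(s+1).
\]
Using \eqref{eq:rec} again, we get for $s\ge1$
\begin{multline*}
\pi_m(s)\pi_{m+1}(s)-\pi_m(s-1)\pi_{m+1}(s+1)
=pq^{s-1}\pi_m(s-1)\pi_m(s)\\
+(1-q^s)\pi_m(s)^2-(1-q^{s+1})\pi_m(s-1)\pi_m(s+1)\ge0 .
\end{multline*}
With $s=m-j$ this says that $Q(m+1,j)/Q(m,j)$ is nondecreasing in
$j\in\{0,\dots,m-1\}$. Multiplying such ratios proves the lemma for $j'<m$. For
$j'\ge m$ the left-hand side vanishes.
\end{proof}

The next proof is an instance of Karlin's method for absorption times of
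totally positive chains \cite{Karlin}.

\begin{thm}\label{thm:logconc}
For all $n$, $p$ and $k$,
\[
\prob[K_n=k]^2\ge\prob[K_n=k-1]\,\prob[K_n=k+1].
\]
\end{thm}

\begin{proof}
Let $\nu_k(m)=\prob[K_m=k]$, so that $\nu_{k+1}(m)=\sum_jQ(m,j)\nu_k(j)$ for
$m\ge1$. We claim that
\[
d_k(m,m'):=\nu_k(m)\nu_{k+1}(m')-\nu_k(m')\nu_{k+1}(m)\ge0,\qquad 0\le m<m'.
\]
If $k=0$ or $m=0$ the subtracted term vanishes. Otherwise the Cauchy--Binet
formula gives
\[
d_k(m,m')=\sum_{j<j'}\bigl(Q(m,j)Q(m',j')-Q(m,j')Q(m',j)\bigr)\,d_{k-1}(j,j'),
\]
and the claim follows by induction from Lemma~\ref{lem:tp}. Thus for $k,n\ge1$
\[
\nu_{k+1}(n)\nu_{k-1}(n)=\sum_{j<n}Q(n,j)\nu_k(j)\nu_{k-1}(n)
\le\sum_{j<n}Q(n,j)\nu_{k-1}(j)\nu_k(n)=\nu_k(n)^2 .\qedhere
\]
\end{proof}

For $1\le L<n$ define the passage time
\[
\tau=\tau_L=\min\{k:M_k\le L\}.
\]
Up to a single step, $K_n$ splits at $\tau$ into two independent parts. We
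write $\le_d$ for the usual stochastic order.

\begin{lemma}\label{lem:split}
Conditionally on $\tau$ we have $L-M_\tau\le_dS_L$. If $K_L'$ is a copy of $K_L$
independent of $\tau$, then
\[
\tau+K_L'-1\le_dK_n\le_d\tau+K_L' .
\]
\end{lemma}

\begin{proof}
Given $\tau$ and $M_{\tau-1}=m>L$, the law of $M_\tau$ is $Q(m,\cdot)$
conditioned on $\{0,\dots,L\}$. By Lemma~\ref{lem:tp} it dominates $Q(L,\cdot)$
in the likelihood ratio order, and hence stochastically. So
$L-S_L\le_dM_\tau\le L$ given $\tau$. Now $K_j$ increases with $j$, and the
absorption time from a state with law $Q(L,\cdot)$ is distributed as $K_L-1$.
The strong Markov property gives the second claim.
\end{proof}

\section{Mean and variance of the jumps}\label{sec:moments}

We need estimates of $\mu_m$ that are uniform in $p$.

\begin{lemma}\label{lem:mean}
For all $m\ge1$,
\begin{gather}
\Delta_m\le\frac1{1+pm},\qquad 0\le\Delta_m-\Delta_{m+1}\le\frac4{pm^2},
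\label{eq:Delta}\\
\log_b(1+pm)\le\mu_m\le\log_b(1+bpm),\label{eq:mu}\\
\frac{pm(m-1)}{2(1+pm)}\le m-\mu_m\le\frac{pm^2}2 .\label{eq:rej}
\end{gather}
\end{lemma}

\begin{proof}
Conditioning on $S_m$ gives $\Delta_m-\Delta_{m+1}=p\,\ex q^{2S_m}\ge p\Delta_m^2$.
Hence $1/\Delta_{m+1}\ge1/\Delta_m+p$, and the first bound follows from
$\Delta_0=1$. The same identity shows that $\Delta_m-\Delta_{m+1}$ decreases
with $m$. Therefore
$\frac m2(\Delta_m-\Delta_{m+1})\le\Delta_{\lceil m/2\rceil}\le2/(pm)$.

Next, $\ex b^{S_{m+1}}=\ex b^{S_m}+b-1$, so $\ex b^{S_m}=1+bpm$. Jensen's
inequality for $q^{S_m}$ and $b^{S_m}$ gives \eqref{eq:mu}. Finally,
$m-\mu_m=\sum_{j<m}(1-\Delta_j)$ and $pj/(1+pj)\le1-\Delta_j\le1-q^j\le pj$.
\end{proof}

In particular $\mu_m$ is concave and $\mu_m/m$ is nonincreasing. We also have
\begin{equation}\label{eq:crude}
\frac12\le p\mu_m\le1+\log(1+pm)\qquad\text{if }pm\ge1 .
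\end{equation}
The upper bound follows from \eqref{eq:mu} and $\log b\ge p$. The lower bound
follows from $\mu_m\ge1$ if $p\ge1/2$, and from \eqref{eq:mu} and
$\log b\le2p\log2$ if $p\le1/2$.

The variance of $K_n$ will be described by
\begin{equation}\label{eq:sigma}
\sigma_n^2=\sum_{m=1}^nw_m,\qquad w_m=\frac{v_m}{\mu_m^3}.
\end{equation}
Its form depends on the limit of $p$.

\begin{lemma}\label{lem:sigma}
Let $n\to\infty$ and $p=p(n)$.
\begin{enumerate}
\item[\rm(i)] If $p\to0$ then
\[
\sigma_n^2=(1+o(1))\,\frac{np^2}{2\log^3(2+np)}+o(1).
\]
\item[\rm(ii)] If $p$ stays in a compact subset of ${]0,1[}$ then
\[
\sigma_n^2\sim\frac n{(\log_bn)^3}\int_0^1\var\bigl\lfloor\log_b(nx/W)\bigr\rfloor\,dx,
\]
where $W=\sum_{j\ge1}q^jE_j$ with independent standard exponential variables
$E_j$. The integral is a periodic function of $\log_bn$, bounded away from $0$
and $\infty$.
\item[\rm(iii)] If $p\to1$ then
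\[
\sigma_n^2\sim\sum_{j\ge1}\frac{b^j\eta_j^2}{2j(j+\eta_j)^2},\qquad
\eta_j=1-\exp(-nq^j).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $\beta=b-1$. The recursion
$\ex b^{2S_{m+1}}=\ex b^{2S_m}+(b^2-1)\ex b^{S_m}$ and the Bernoulli
representation give two expressions for the same ratio:
\[
\frac{\ex b^{2S_m}}{(\ex b^{S_m})^2}=1+\frac{\beta^3m(m-1)}{2(1+\beta m)^2}
=\prod_{i<m}\left(1+\frac{\beta^2\theta_i(1-\theta_i)}{(1+\beta\theta_i)^2}\right).
\]
Taking logarithms, $v_m=(1+O(p))\,pm(m-1)/(2(1+pm)^2)$ uniformly in $m$. By
\eqref{eq:mu}, $p\mu_m=(1+O(p))\log(1+pm)$. Hence, with $x=pm$,
\[
w_m=(1+O(p))\Bigl(1-\frac1m\Bigr)\frac{p^2x^2}{2(1+x)^2\log^3(1+x)} .
\]
The terms with $x\le1$ contribute $O(p\log(1/p))$ to \eqref{eq:sigma}. The sum
of the others is $o(1)$ if $np$ is bounded, and is asymptotic to
$np^2/(2\log^3(np))$ if $np\to\infty$.

For the other two cases note that $S_m\ge s$ if and only if $T_s\le m$. Here
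$T_s=G_0+\dots+G_{s-1}$, and the $G_i$ are independent and geometric on
$\{1,2,\dots\}$ with success probabilities $q^i$.

(ii) This case is essentially Flajolet's \cite{Fla}. The variable $G_i$ can be
coupled with a standard exponential $E$ so that $\ex|G_i-b^iE|\le2$. Hence
$q^sT_s\to W$ in law as $s\to\infty$, uniformly in $p$. The density of $W$ is at
most $b$, so the distribution functions converge uniformly. Therefore
\[
\prob[S_m\ge s]-\prob\bigl[\lfloor\log_b(m/W)\rfloor\ge s\bigr]\to0
\qquad\text{for }s=\log_bm+O(1).
\]
Both variables have uniform exponential tails around $\log_bm$. For $S_m$ this
follows from the bounds on $\ex b^{S_m}$ and $\ex q^{S_m}$, and for the other
from $\prob[W\le x]\le bx$ and $\ex W=q/p$. So $v_m=V(m)+o(1)$, where
$V(x)=\var\lfloor\log_b(x/W)\rfloor$. This function is positive and continuous
in $(p,x)$, and $V(bx)=V(x)$. Since $\mu_m\sim\log_bm$, summation gives the claim.

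(iii) Put $\omega=b^{1/4}$, $I_1={[1,\omega b[}$ and
$I_j={[\omega b^{j-1},\omega b^j[}$ for $j\ge2$. Let $m\in I_j$ and $x=mq^j$.
Minkowski's inequality gives $\ex T_{s+1}^4=O(b^{4s})$. So for $1\le i<j$
\[
\prob[S_m\le j-i]=\prob[T_{j-i+1}>m]=O\bigl(b^{4(j-i)}m^{-4}\bigr)=O(q^i).
\]
For $i\ge1$ we have $\prob[S_m>j+i]\le\prob[G_{j+i}\le m]\le xq^i$. Hence the
integer-valued variable $S_m-j-\mathbf 1(S_m>j)$ has second moment $O(q(1+x))$.
Furthermore,
\[
\prob[S_m>j]=\prob[T_j+G_j\le m]=\prob[G_j\le m]+O(q^j\ex T_j)=1-e^{-x}+O(q).
\]
These estimates give
\[
w_m=\chi_j(x)+O\bigl(q(1+x)j^{-3}\bigr),\qquad
\chi_j(x)=\frac{e^{-x}(1-e^{-x})}{(j+1-e^{-x})^3}.
\]
As $\chi_j'=O(j^{-3})$, we may replace $\chi_j(x)$ by $b^j\int_{x-q^j}^x\chi_j$
with the same error. The $j$th term of the series in (iii) equals
$B_j=b^j\int_0^{nq^j}\chi_j$, and it has exact order $b^jj^{-3}\min\{nq^j,1\}^2$.

Let $n\in I_J$. For $j\le J$ put $y=\min\{nq^j,\omega\}$. Then
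\[
\sum_{m\in I_j,\,m\le n}w_m=B_j\bigl(1+O(e^{-\omega})\bigr)
+O\left(\frac{b^jqy(1+y)}{j^3}\right)
+O\left(\frac{b^j(q\omega)^2}{j^3}\right)\mathbf 1(j\ge2).
\]
The second term is $O((q/y+q\omega^2)B_j)$, where $q/y\le\max\{1/\omega,1/n\}$.
The third is $O(q\omega^2B_{j-1})$. Finally,
$\sum_{j>J}B_j=O(J^{-3}n^2q^{J+1})=O(q\omega^2B_J)$. Since
$q\omega^2=\sqrt q\to0$, summing over $j$ proves (iii).
\end{proof}

\begin{corollary}\label{cor:sigma}
If $D_n\to\infty$ then $\sigma_n\to\infty$. If $np^2/\log^3n\to c^2$ with
$0\le c<\infty$, then $\sigma_n\to2c$.
\end{corollary}

\begin{proof}
We may assume that $p$ converges. Let $p\to0$. For $p\le n^{-2/3}$ both $D_n$ and
$\sigma_n$ tend to $0$. For larger $p$ the quantity $\log(2+np)$ has order
$\log n$, and it is asymptotic to $\frac12\log n$ when $0<c<\infty$. So both
claims follow from (i). If $p$ has a limit in ${]0,1[}$ use (ii). If $p\to1$,
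the first term of the series in (iii) has order $\min\{n^2q,b\}$.
\end{proof}

\section{Exponential bounds on the passage time}\label{sec:passage}

In this section we follow $\CM_n$ down to a level $L$ which is a large multiple
of $1/p$. Define $\varphi(0)=0$ and
\[
\varphi(m)=\sum_{j=1}^m\frac1{\mu_j}-\frac12\log\mu_m,\qquad
f_m=\frac{\Delta_m}{\mu_m^2}+\frac1{pm^2}\qquad(m\ge1).
\]
One step of the chain lowers $\varphi$ by about $1$ on average. The logarithmic
term removes the leading error in this statement, and the decreasing summable
sequence $f_m$ measures what remains. Since $\Delta_{m-1}\le1$ and
$\mu_m\le2\mu_{m-1}$ for $m\ge2$, we have
\begin{equation}\label{eq:phi}
0\le\varphi(m)-\varphi(m-1)\le1/\mu_m\le1\qquad(m\ge1).
\end{equation}
Lemma~\ref{lem:bern} and $\mu_m\ge1$ give the Chernoff bounds
\begin{equation}\label{eq:chern}
\ex\exp\Bigl(c\,\frac{|S_m-\mu_m|}{\sqrt{\mu_m}}\Bigr)\le2\exp(e^c)\quad(c>0),
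\qquad
\prob\Bigl[S_m>\frac m2\Bigr]\le\Bigl(\frac{2e\mu_m}m\Bigr)^{m/2}.
\end{equation}
By \eqref{eq:crude}, the last probability is at most $e^{-20m}$ once $pm$
exceeds an absolute constant.

\begin{lemma}\label{lem:step}
There are absolute constants $A_1,C_1\ge1$ with the following property. Let
$pm\ge A_1$, $|t|\le1$, $|u|\le t^2$, $|h|\le1$ and $|h|\mu_mf_m\le|t|$. Put
\[
\xi(s)=t\bigl(\varphi(m)-\varphi(m-s)\bigr)
+u\bigl(\sigma_m^2-\sigma_{m-s}^2\bigr)+hf_ms .
\]
Then
\[
\Bigl|\log\ex e^{t-\xi(S_m)}-\Bigl(\frac{t^2}2-u\Bigr)\mu_mw_m+h\mu_mf_m\Bigr|
\le C_1\mu_m\bigl(|t|f_m+p|t|^3w_m\bigr).
\]
\end{lemma}

\begin{proof}
We drop the index $m$ and put $\eps=\mu f$. By \eqref{eq:Delta} and
\eqref{eq:crude},
\begin{equation}\label{eq:eps}
\frac\Delta\mu\le\eps,\qquad
\frac1{2p^2m^2}\le\frac\mu{pm^2}\le\eps\le\frac2{pm}.
\end{equation}
For $0\le i\le m/2$ let $\gamma_i=1-\mu_{m-i}/\mu$. By concavity
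$0\le\gamma_i\le1/2$. The two bounds \eqref{eq:Delta} give
$\mu\gamma_i\le2i/(pm)$ and $\mu\gamma_i=i\Delta+O(i^2/(pm^2))$. Hence
\[
\gamma_i=\frac{i\Delta}\mu+O\Bigl(\frac{\eps i^2}{\mu^2}\Bigr),\qquad
\gamma_i^2=O\Bigl(\frac{\eps i^2}{\mu^2}\Bigr).
\]
Let $s\le m/2$ and $z=|s-\mu|/\sqrt\mu$, so that $s/\mu\le1+z$. Then
\begin{align*}
\varphi(m)-\varphi(m-s)
&=\frac1\mu\sum_{i=0}^{s-1}\frac1{1-\gamma_i}+\frac12\log(1-\gamma_s)\\
&=\frac s\mu+\frac{\Delta\,s(s-1-\mu)}{2\mu^2}+O\bigl(\eps(1+z)^3\bigr)\\
&=1+\Bigl(1+\frac\Delta2\Bigr)\frac{s-\mu}\mu+O\bigl(\eps(1+z)^3\bigr).
\end{align*}
In the last line we used $s(s-1-\mu)=\mu(s-\mu)+\mu z^2-s$. By
Lemma~\ref{lem:bern}, $|w_{j+1}-w_j|\le4\Delta_j/\mu_j^3$. Hence
$|w_{m-i}-w|\le32\gamma_i/\mu^2$, and
\[
\sigma_m^2-\sigma_{m-s}^2=sw+O\bigl(\eps(1+z)^3\bigr).
\]

Now define $\rho(s)$ for all $1\le s\le m$ by
\begin{equation}\label{eq:xi}
\xi(s)=t+u\mu w+h\eps+\alpha(s-\mu)+\rho(s),\qquad
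\alpha=\frac t\mu\Bigl(1+\frac\Delta2\Bigr)+uw+hf .
\end{equation}
We have $w_j\le\mu_j^{-2}$ for all $j$, so $|\alpha|\le4|t|/\mu$. For
$s\le m/2$ we have just shown that $\rho(s)=O(|t|\eps(1+z)^3)$. In the same
range $\rho(s)=O(1+z)$, because by \eqref{eq:phi} every other term in
\eqref{eq:xi} is $O(1+s/\mu)$. For $s>m/2$ we have $|\alpha(s-\mu)|\le4m$ and
$|\rho(s)|\le10|t|m$. The inequality $|e^{-\rho}-1|\le|\rho|e^{|\rho|}$ and
\eqref{eq:chern} therefore give
\[
\ex\Bigl[e^{-\alpha(S-\mu)}\bigl|e^{-\rho(S)}-1\bigr|\Bigr]
=O(|t|\eps)+O\bigl(|t|me^{14m-20m}\bigr)=O(|t|\eps).
\]
Since $\ex e^{-\alpha(S-\mu)}\ge1$ and $\eps\le2/A_1$, for large $A_1$ it
follows that
\[
\log\ex e^{t-\xi(S)}=-u\mu w-h\eps+\log\ex e^{-\alpha(S-\mu)}+O(|t|\eps).
\]
For a sum of independent Bernoulli variables and $|\alpha|\le4$, the last
logarithm equals $\alpha^2v/2+O(|\alpha|^3v)$. Here $|\alpha|^3v=O(|t|^3w)$.
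Using $v\le\mu$ we also get
\[
\alpha^2v=t^2\mu w+O\bigl(|t|\,|\alpha-t/\mu|\bigr)
=t^2\mu w+O\bigl(|t|\eps+|t|^3w\bigr).
\]
Finally, $w\le2p\mu w$ by \eqref{eq:crude}.
\end{proof}

For the passage time $\tau=\tau_L$ write
\begin{equation}\label{eq:tau}
\tau=\varphi(n)-\varphi(L)+Y+U,
\end{equation}
where
\[
Y=\tau+\varphi(M_\tau)-\varphi(n),\qquad U=\varphi(L)-\varphi(M_\tau)\ge0 .
\]
Thus $Y$ collects the fluctuations along the path, and $U$ is the undershoot.

\begin{lemma}\label{lem:passage}
There are absolute constants $A_0\ge1$ and $t_0>0$ such that for
$A_0/p\le L<n$ and $|t|\le t_0$
\begin{align}
\log\ex e^{tY}&=\frac{t^2\sigma_n^2}2
+O\Bigl(|t|\Bigl(p+\frac1{pL}\Bigr)+t^2\sigma_L^2+p|t|^3\sigma_n^2\Bigr),
\label{eq:Y}\\
\log\ex e^{t\tau}&=t\bigl(\varphi(n)-\varphi(L)\bigr)+\log\ex e^{tY}+O(|t|).
\label{eq:taumgf}
\end{align}
\end{lemma}

\begin{proof}
Let $H(m)=\sum_{j=1}^mf_{\max\{j,L\}}$. Then $H(m)-H(m-s)\ge sf_m$ for $m>L$.
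Since $\Delta_j/\mu_j^2\le1/\mu_{j-1}-1/\mu_j$, the bounds \eqref{eq:Delta} and
\eqref{eq:crude} give
\[
H(n)\le Lf_L+\frac1{\mu_L}+\frac1{pL}\le6p+\frac2{pL}.
\]
Take $t_0=1/(2C_1)$ and $A_0=\max\{A_1,2C_1\}$, and define
\[
u^\pm=\frac{t^2}2\pm C_1p|t|^3,\qquad h^\pm=\pm C_1|t|,\qquad
g^\pm(m)=t\varphi(m)+u^\pm\sigma_m^2+h^\pm H(m).
\]
Let $m>L$. By \eqref{eq:eps}, Lemma~\ref{lem:step} applies with
$(u,h)=(u^\pm,h^\pm)$. For the corresponding functions $\xi^\pm$ it gives
\[
\ex e^{t-\xi^+(S_m)}\le1\le\ex e^{t-\xi^-(S_m)}.
\]
Moreover $g^+(m)-g^+(m-s)\ge\xi^+(s)$ and $g^-(m)-g^-(m-s)\le\xi^-(s)$. So, up
to the time $\tau\le n$, the process $\exp(tk+g^+(M_k))$ is a supermartingale
and $\exp(tk+g^-(M_k))$ is a submartingale. At time $\tau$ we have
$g^+(M_\tau)\ge t\varphi(M_\tau)$ and
$g^-(M_\tau)\le t\varphi(M_\tau)+t^2\sigma_L^2$. Optional stopping yields
\[
u^-\sigma_n^2-C_1|t|H(n)-t^2\sigma_L^2\le\log\ex e^{tY}
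\le u^+\sigma_n^2+C_1|t|H(n),
\]
which proves \eqref{eq:Y}.

By Lemma~\ref{lem:split} and \eqref{eq:phi}, conditionally on $\tau$,
\begin{equation}\label{eq:U}
U\le_d\varphi(L)-\varphi(L-S_L).
\end{equation}
The right-hand side is at most $2S_L/\mu_L$ if $S_L\le L/2$, and is always at
most $L$. Hence $\ex[e^U\mid\tau]=O(1)$ by \eqref{eq:chern}. Jensen's inequality
gives $\ex[e^{-tU}\mid\tau]=e^{O(|t|)}$, and \eqref{eq:taumgf} follows from
\eqref{eq:tau}.
\end{proof}

\section{The last colours}\label{sec:last}

Below the level $1/p$ the quantity $pM_k$ is roughly squared at every step, so
absorption takes about
\[
\kappa=\log_2\log(e/p)
\]
further steps. This is the source of the iterated logarithm found in \cite{PW}.
We need the following non-asymptotic version.

\begin{lemma}\label{lem:end}
For all $k\ge0$, $m\ge0$ and $1\le m'\le1/p$,
\[
\prob[K_m>k]\le pm\,p^{-2^{-k}},\qquad
\prob[K_{m'}\le k]\le p\Bigl(\frac{16}{pm'}\Bigr)^{2^k}.
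\]
Consequently,
\begin{equation}\label{eq:prod}
\prob[K_m>k]\,\prob[K_{m'}\le k]\le16\,m/m' .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:rej}, $\ex[pM_{k+1}\mid M_k]\le(pM_k)^2$. Jensen's inequality shows
that $(pM_k)^{2^{-k}}$ is a supermartingale. The first bound is Markov's
inequality for the event $M_k\ge1$.

For the second bound start the chain at $m'$, and put $m_0=m'$ and
$m_{j+1}=pm_j^2/16$. Then $m_{j+1}\le m_j/16$, and the asserted bound equals
$16/m_k$. So we may assume $m_k>16$. Let $j<k$. Given $M_j\ge m_j$, the
conditional mean of $M_{j+1}$ is at least $pm_j^2/8=2m_{j+1}$ by \eqref{eq:rej}.
Its conditional variance is at most its mean by Lemma~\ref{lem:bern}.
Chebyshev's inequality bounds the conditional probability of $M_{j+1}<m_{j+1}$
by $2/m_{j+1}$. Summing over $j$ gives $\prob[M_k<m_k]\le3/m_k$.

For \eqref{eq:prod}, note that a probability does not exceed its $2^k$th root.
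\end{proof}

\begin{corollary}\label{cor:end}
For every $A\ge1$ there are $c,C>0$, depending only on $A$, such that
\[
\bigl|\log\ex e^{tK_m}-t\kappa\bigr|\le C|t|\qquad\text{for }1\le pm\le A,\ |t|\le c .
\]
\end{corollary}

\begin{proof}
Start the chain at $m$. For $l\le m$ we have $\mu_l/l\ge\mu_m/m\ge1/(2A)$. Since
$p^{-2^{-\kappa}}\le e$, the Markov property and Lemma~\ref{lem:end} give
\[
\prob[K_m>\lceil\kappa\rceil+j]\le ep\,\ex M_j\le eA\Bigl(1-\frac1{2A}\Bigr)^j .
\]
Next take $m'=\lfloor1/p\rfloor\le m$, so that $pm'\ge1/2$. Then
\[
\prob[K_m\le\kappa-3]\le p\cdot32^{2^{\kappa-3}}\le\exp(1-2^{\kappa-1}).
\]
As $K_m\ge0$, these two bounds show that $\ex e^{c|K_m-\kappa|}$ is bounded in
terms of $A$ for some $c=c(A)>0$. Jensen's inequality finishes the proof.
\end{proof}

When $p\to0$, the last part of the path becomes deterministic in the following
sense.

\begin{lemma}\label{lem:sharp}
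Let $p\to0$, $pm\to x$ and $pm'\to y$, where $0<x<y<\infty$. Then
\[
\sup_k\ \prob[K_m>k]\,\prob[K_{m'}\le k]\to0 .
\]
\end{lemma}

\begin{proof}
Let $F(x)=x-\log(1+x)$, with iterates $F^j$. By \eqref{eq:mu} and $v_l\le\mu_l$,
\begin{equation}\label{eq:fluid}
pM_0\to x\quad\text{implies}\quad pM_j\to F^j(x)\ \text{in probability, for each fixed }j.
\end{equation}
The iterates decrease to $0$. Since $F(z)/z$ is increasing, the ratios
$F^j(x)/F^j(y)$ decrease to a limit $r<1$. Since $F(z)\sim z^2/2$ as $z\to0$, we
have $r=r^2$, so $r=0$.

Given $\delta>0$, fix $j$ with $F^j(y)\le1$ and $F^j(x)\le\delta F^j(y)$. Put
$l=\lceil2F^j(x)/p\rceil$ and $l'=\lfloor F^j(y)/(2p)\rfloor$. By
\eqref{eq:fluid}, $\prob[K_{m'}\le j]\to0$. Uniformly in $k\ge j$, monotonicity,
\eqref{eq:fluid} and \eqref{eq:prod} bound the product by
\[
\prob[K_l>k-j]\,\prob[K_{l'}\le k-j]+o(1)\le64\,\delta+o(1).\qedhere
\]
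\end{proof}

\begin{corollary}\label{cor:threshold}
Fix $A\ge5$ and let $p\to0$. There are integers $k_0$ and $L$, depending on $p$,
such that $2A\le pL\le3A$ for small $p$ and, with $L^\pm=L\pm\lceil1/p\rceil$,
\[
\prob[K_{L^-}\le k_0]\to1,\qquad\prob[K_{L^+}\le k_0]\to0 .
\]
\end{corollary}

\begin{proof}
Put $m=\lceil2A/p\rceil$ and $m'=m+\lceil1/p\rceil$. Let $k_0$ be the least
integer with $\prob[K_m\le k_0]\ge1/2$. By Lemma~\ref{lem:sharp},
$\prob[K_{m'}\le k_0-1]\to0$. Since $F(3A)>2A+1$, the first step from
$\lfloor3A/p\rfloor$ ends above $m'$ with probability tending to $1$. Hence
$\prob[K_{\lfloor3A/p\rfloor}\le k_0]\to0$. So the largest $L$ with
$\prob[K_L\le k_0]\ge1/2$ lies in the stated range. Now apply
Lemma~\ref{lem:sharp} to the pairs $(L^-,L)$ and $(L+1,L^+)$, along subsequences
on which $pL$ converges.
\end{proof}

\section{The total number of colours}\label{sec:main}

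For $np\ge1$ define
\[
a_n=\sum_{1/p<m\le n}\frac1{\mu_m}-\frac12\log(p\mu_n)+\log_2\log\frac ep .
\]
Joining the two parts of the path gives an estimate which is uniform in $n$
and $p$.

\begin{thm}\label{thm:mgf}
There is an absolute constant $t_1>0$ such that for $np\ge1$ and $|t|\le t_1$
\[
\log\ex e^{tK_n}=ta_n+\frac{t^2\sigma_n^2}2+O\bigl(|t|+p|t|^3\sigma_n^2\bigr).
\]
In particular, $\ex K_n=a_n+O(1)$.
\end{thm}

\begin{proof}
Let $L=\lceil A_0/p\rceil$, so that $pL\le A_0+1$. For $m\le L$ we have
$\mu_m\ge m\mu_L/L\ge m/(2pL)$. Hence $\sigma_L^2\le\sum_{m\le L}\mu_m^{-2}=O(1)$.
By \eqref{eq:crude}, $a_m=\kappa+O(1)$ for $1/p\le m\le L$. So for $n\le L$ the
estimate follows from Corollary~\ref{cor:end}.

For $n>L$, Lemma~\ref{lem:split} gives
\[
\log\ex e^{tK_n}=\log\ex e^{t\tau}+\log\ex e^{tK_L}+O(|t|).
\]
Apply Lemma~\ref{lem:passage} to the first term and the case $n=L$ to the
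second, and note that $a_n=\varphi(n)-\varphi(L)+a_L$. For the mean, divide by
$t$ and let $t\to0$.
\end{proof}

We can now list all the limit laws. Recall $D_n$ from \eqref{eq:D}, and let $Z$
be a standard normal variable.

\begin{thm}\label{thm:main}
Let $n\to\infty$ and $p=p(n)\in{]0,1[}$.
\begin{enumerate}
\item[\rm(i)] If $D_n\to\infty$ then $(K_n-a_n)/\sigma_n\to Z$ in distribution
and with all moments. In particular $\var K_n\sim\sigma_n^2$. Moreover, for
integers $k=a_n+o(\sigma_n^{4/3})$,
\[
\prob[K_n=k]\sim\frac1{\sigma_n\sqrt{2\pi}}
\exp\Bigl(-\frac{(k-a_n)^2}{2\sigma_n^2}\Bigr).
\]
\item[\rm(ii)] If $p\sim c\,n^{-1/2}\log^{3/2}n$ with $0<c<\infty$, then there
are real numbers $a_n'=a_n+O(1)$ such that the total variation distance between
$K_n$ and $\lceil a_n'+2cZ\rceil$ tends to $0$.
\item[\rm(iii)] If $n^2q\to2c$ with $0<c<\infty$, then $n-K_n$ converges in
distribution to the Poisson law with mean $c$.
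\item[\rm(iv)] If $D_n\to0$ then $\prob[K_n\in\{k_n,k_n+1\}]\to1$ for some
integers $k_n$.
\end{enumerate}
Consequently, $K_n$ is asymptotically normal under some affine normalisation if
and only if $D_n\to\infty$, and it is concentrated on two consecutive values if
and only if $D_n\to0$.
\end{thm}

The local statement uses a result of Bender \cite[Lemma 2]{Bender}. Suppose that
$X_n$ has a log-concave law supported on an interval of integers, that
$s_n\to\infty$, and that $X_n/s_n\to Z$ in distribution. Then
\[
\sup_j\Bigl|s_n\prob[X_n=j]-\frac1{\sqrt{2\pi}}\,e^{-j^2/(2s_n^2)}\Bigr|\to0 .
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{The normal case.} By Corollary~\ref{cor:sigma}, $\sigma_n\to\infty$. Put
$\Lambda(t)=\log\ex e^{tK_n}$. Theorem~\ref{thm:mgf} gives
\begin{equation}\label{eq:Lambda}
\Lambda(t)=ta_n+\frac{t^2\sigma_n^2}2+o(1)\qquad\text{for }t=o(\sigma_n^{-2/3}).
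\end{equation}
Taking $t=u/\sigma_n$ shows that the moment generating function of
$(K_n-a_n)/\sigma_n$ converges to $e^{u^2/2}$ for every real $u$. This gives
convergence in distribution and of moments.

Now let $t=(k-a_n)/\sigma_n^2$, and define $X_n$ by
\[
\prob[X_n=j-k]=e^{tj-\Lambda(t)}\,\prob[K_n=j].
\]
The support of $K_n$ is $\{1,\dots,n\}$, and the law of $X_n$ is log-concave by
Theorem~\ref{thm:logconc}. By \eqref{eq:Lambda},
\[
\log\ex e^{uX_n/\sigma_n}=\Lambda(t+u/\sigma_n)-\Lambda(t)-uk/\sigma_n\to u^2/2 .
\]
Bender's lemma gives $\sigma_n\prob[X_n=0]\to1/\sqrt{2\pi}$. Since
$\Lambda(t)-tk=-t^2\sigma_n^2/2+o(1)$, this proves (i).

\emph{Very dense graphs.} Let $n^2q\to2c$ with $0\le c<\infty$. The number of
non-adjacent pairs converges in law to Poisson$(c)$, and these pairs are
disjoint with probability $1-O(n^3q^2)\to1$. On that event a vertex gets a new
colour unless it has an earlier non-neighbour. So $n-K_n$ equals the number of
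non-adjacent pairs. This proves (iii), and also (iv) when $n^2q\to0$.

\emph{Sparse graphs with $np\to\infty$.} Let $np^2/\log^3n\to c^2$ with
$0\le c<\infty$, so that $\sigma_n\to2c$. By a diagonal argument,
Corollary~\ref{cor:threshold} holds with some $A=A_n\to\infty$. We let $A$ grow
so slowly that $L^+<n$ and $pA\to0$. Then $\sigma_{L^+}\to0$ by
Lemma~\ref{lem:sigma}(i).

Let $\ell$ be either of $L^\pm$, and consider \eqref{eq:tau} at the level
$\ell$. By \eqref{eq:Y}, $\log\ex e^{tY}\to2c^2t^2$ for $|t|\le t_0$, so
$Y\to2cZ$ in distribution. By \eqref{eq:U}, \eqref{eq:phi} and the concavity of
$\mu_m$,
\[
0\le U\le_d\frac{S_\ell}{\mu_\ell}\Bigl(1-\frac{S_\ell}\ell\Bigr)^{-1}.
\]
The right-hand side tends to $1$ in probability, because
$v_\ell/\mu_\ell^2\le2p\to0$ and $\mu_\ell/\ell\to0$. Also
$|\varphi(\ell)-\varphi(L)|\le\lceil1/p\rceil/\mu_{L^-}\to0$ by \eqref{eq:mu}.
Put $d=\varphi(n)-\varphi(L)$. For an integer $j$, the event $\tau_\ell\le j$ is
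the same as $\tau_\ell<j+1$. Hence, for each $\delta>0$ and uniformly in $j$,
\[
\prob[2cZ\le j-d-\delta]-o(1)\le\prob[\tau_\ell\le j]
\le\prob[2cZ\le j-d+\delta]+o(1).
\]
The Markov property at time $j$ and the monotonicity of $K_m$ give
\[
\prob[\tau_{L^-}\le j]-\prob[K_{L^-}>k_0]\le\prob[K_n\le k_0+j]
\le\prob[\tau_{L^+}\le j]+\prob[K_{L^+}\le k_0].
\]
These inequalities hold for $j<0$ as well. With $a_n'=k_0+d$ we conclude that,
uniformly in the integer $k$,
\[
\prob[a_n'+2cZ\le k-\delta]-o(1)\le\prob[K_n\le k]
\le\prob[a_n'+2cZ\le k+\delta]+o(1).
\]
Thus $K_n-a_n'$ is tight. So is $K_n-a_n$, by Theorem~\ref{thm:mgf}, and
therefore $a_n'=a_n+O(1)$. If $c>0$, letting $\delta\to0$ shows that the
distribution functions of $K_n$ and $\lceil a_n'+2cZ\rceil$ are uniformly close.
Together with tightness this gives (ii). If $c=0$, take $\delta=1/4$ and let
$k_n$ be an integer nearest to $a_n'$. This gives (iv) in the present case.

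\emph{Bounded $np$.} Let $np\to y<\infty$, and put
\[
\delta_n=\sup_k\ \prob[K_n>k+1]\,\prob[K_n\le k].
\]
We have $\prob[K_n>k+1]=\sum_jQ(n,j)\prob[K_j>k]$. If $y=0$, then
\eqref{eq:prod} and \eqref{eq:rej} give $\delta_n\le16\,\ex M_1/n\le8np\to0$.
If $y>0$, choose $x\in{]F(y),y[}$. By \eqref{eq:fluid}, $M_1\le x/p$ with
probability tending to $1$, and Lemma~\ref{lem:sharp} again gives
$\delta_n\to0$. Let $k_n$ be the least integer with
$\prob[K_n\le k_n]>\sqrt{\delta_n}$. Then both $\prob[K_n<k_n]$ and
$\prob[K_n>k_n+1]$ are at most $\sqrt{\delta_n}$. If $D_n\to0$, every
subsequence has a further subsequence covered by one of the last three cases, so
(iv) is proved.

Finally, every sequence $p(n)$ has a subsequence which falls under one of
(i)--(iv). In cases (ii)--(iv) the largest atom of $K_n$ is bounded away from
$0$, which excludes a normal limit. In cases (i)--(iii) the probability of any
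two consecutive values is bounded away from $1$. This proves the two
equivalences.
\end{proof}

\noindent
{\bf Example.}
For $p=1/2$, Flajolet \cite{Fla} found that $\mu_m=\log_2m-0.2739\ldots$ and
$v_m=0.7630\ldots$, up to $o(1)$ and to periodic terms smaller than $10^{-3}$.
Hence the number of colours used on a uniformly random graph is asymptotically
normal with
\[
\ex K_n=\frac n{\log_2n-\alpha_n},\qquad
\var K_n=\frac{\beta_n\,n}{(\log_2n)^3},
\]
where $\alpha_n$ and $\beta_n$ eventually lie within $0.002$ of $1.717$ and
$0.763$, respectively.

\smallskip
\noindent
{\bf Remark.}
For very dense graphs the variance is far from monotone in $p$. Let
$q=n^{-\gamma}$ with fixed $0<\gamma<2$. By Lemma~\ref{lem:sigma}(iii) and
Theorem~\ref{thm:main}(i), $\var K_n$ has exact order $n^{\zeta(\gamma)}$, where
\[
\zeta(\gamma)=1-\min_{j\ge1}|1-j\gamma| .
\]
So the variance is linear in $n$ precisely when $1/\gamma$ is an integer. Between
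$\gamma=1/(j+1)$ and $\gamma=1/j$ the exponent drops to $2j/(2j+1)$.

\end{document}
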